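\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathbf{D}_A}
\newcommand{\Dgm}{\mathbf{D}_A^{\mathrm{gm}}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\aff}{\mathbf{A}^1}
\newcommand{\un}{\mathbf{1}}
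\newcommand{\se}{\mathsf{e}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Lb}{\overline{\mathrm{L}}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\title{A topological weave for equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the additive group, the multiplicative group, or an elliptic curve over a $\mathbf{Q}$-algebra. Bouaziz and Khan attach to $A$ an equivariant cohomology theory $\Hc_A^G(-)$, and conjecture that its coefficients, the periodic loop sheaves, form a topological weave. We disprove this over every nonzero base. We then prove the corrected statement over every base: periodic loop sheaves embed fully faithfully in a topological weave, which they generate under direct images with compact support and which computes $\Hc_A^G(-)$.

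It follows that equivariant elliptic cohomology is nil-invariant and has proper excision and Gysin triangles. Over a field it is dualizable, and satisfies the K\"unneth and change of groups formulas, with no hypothesis of smoothness, properness or reductivity. For reductive $G$ it defines a realization of the equivariant stable motivic homotopy category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We settle the conjecture of Bouaziz and Khan \cite{BK} on the six operations for the coefficients of equivariant elliptic cohomology. It is false as stated, and it becomes true once direct images with compact support are adjoined to these coefficients.

\subsection{Overview}

Fix a connective $E_\infty$-algebra $k$ over $\mathbf{Q}$. Let $A$ be $\Ga$, $\Gm$ or an elliptic curve $E$ over $k$, and let $\check A$ be $B\widehat{\mathbf{G}}_a$, $B\mathbf{Z}$ or the dual curve $\check E$, respectively. Let $G$ be a closed fppf subgroup scheme of some $\GL_n$ such that $\GL_n/G$ is $\GL_n$-quasi-projective. Over a field, every affine algebraic group is of this kind.

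\subsubsection{Loop sheaves}
The \emph{loop space} $\Lp X=\Lp_A(X)$ of a stack $X$ is a substack of $\mathbf{Maps}(\check A,X)$, on which $\check A$ acts by rotation. Write $\Lb X:=\Lp X/\check A$. The category of \emph{periodic loop sheaves} is
\[
\Shv_A^{\per}(X):=\Ind\Perf(\Lb X)[\alpha^{-1}],
\]
where $\alpha:\OO\to\OO\tw1$ is the Euler map \cite[\S13.1]{BK}. For a $G$-scheme $X$ one puts $\Shv_A^{G,\per}(X):=\Shv_A^{\per}(X/G)$ and $\Rot^{G,\per}(A):=\Shv_A^{\per}(BG)$. The \emph{periodic loop cohomology} of $X$ is
\[
\Hc_A^G(X;F):=a_*F\in\Rot^{G,\per}(A),\qquad \Hc_A^G(X):=a_*\un,
\]
where $a:X/G\to BG$. For $A=E$ this is equivariant elliptic cohomology.

\subsubsection{Weaves}
A \emph{weave} \cite{Weaves}, \cite[\S1]{Lisse} is a lax symmetric monoidal functor on correspondences, encoding operations $\otimes$, $f^*$, $f_!$ with right adjoints, subject to two conditions.
\begin{itemize}[leftmargin=3em]
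\item[(Sm)] For smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$. It satisfies the projection formula and commutes with $*$-pullback and $!$-pushforward, and $f_\sharp s_!$ is an equivalence for each section $s$ of $f$.
\item[(Pr)] For proper $f$, the right adjoint $f_*$ preserves colimits and has the same properties.
\end{itemize}
It is \emph{topological} if it also satisfies \emph{localization} and \emph{homotopy invariance}. The first says that for a closed immersion $i$ with open complement $j$, the functor $i_*$ is an equivalence onto the kernel of $j^*$. The second says that pullback to a vector bundle is fully faithful.

Conjecture~1.3.6 of \cite{BK} asserts that $\Shv_A^{G,\per}(-)$ is a topological weave on $G$-quasi-projective schemes.

\begin{theorem}\label{thm:false}
Suppose $k\neq0$, and let $j:\Gm\to\aff$ be the inclusion, with trivial $G$-actions. Consider $j^*:\Shv_A^{G,\per}(\aff)\to\Shv_A^{G,\per}(\Gm)$.
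\begin{enumerate}
\item It has no left adjoint compatible with base change. Thus $\Shv_A^{G,\per}(-)$ is not a weave.
\item It is conservative. Thus $\Shv_A^{G,\per}(-)$ does not satisfy localization.
\end{enumerate}
\end{theorem}

The reason is that compact loop sheaves are dualizable, so they behave like local systems. Our main result supplies the missing sheaves. Let $\cS$ be the category of stacks that are quasi-projective over some $B\GL_n$. It contains $X/G$ for every $G$-quasi-projective $X$.

\begin{theorem}\label{thm:main}
There is a topological weave $\D$ on $\cS$, with $!$-operations for all quasi-projective morphisms, together with fully faithful, colimit-preserving, symmetric monoidal functors
\[
\Psi:\Shv_A^{\per}(X)\hookrightarrow\D(X)
\]
that commute with all pullbacks. It has the following properties.
\begin{enumerate}
\item The category $\D(X)$ is compactly generated by the objects $f_!\Psi F$, for $f:Y\to X$ quasi-projective and $F\in\Shv_A^{\per}(Y)$ compact.
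\item If $\Psi^R$ is the right adjoint of $\Psi$, then $f_*\simeq\Psi^Rf_*\Psi$ for every $f$. In particular $\Hc_A^G(X;F)\simeq\Psi^Ra_*\Psi F$.
\item Pullback to any torsor under a vector bundle is fully faithful.
\item If $s$ is a section of a smooth morphism $f$, then the dualizing complex $\omega_s$ of $\Lb s$ is invertible, and $f_\sharp s_*\un\simeq\Psi(\omega_s^{-1})$.
\end{enumerate}
\end{theorem}

No finiteness is required of $k$. Characteristic zero cannot be dropped, since $\Hc_{\Gm}(-)$ is not homotopy invariant over $\mathbf{F}_p$ \cite[Rem.~15.3.3]{BK}. By (iv), the Thom twists of $\D$ are the inverses of the twists $\vartheta_A^!(V)$ of \cite[Def.~16.1.1]{BK}.

\subsection{Loop cohomology}

In this subsection, all schemes are $G$-quasi-projective and all morphisms are equivariant. We suppress pullbacks of coefficients.

\begin{corollary}\label{cor:coh}
Let $F\in\Shv_A^{G,\per}(X)$, and let $Z\to X$ be a closed immersion with complement $U$.
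\begin{enumerate}
\item If $Y\to X$ is a surjective closed immersion, or a torsor under a vector bundle, then $\Hc_A^G(X;F)\simeq\Hc_A^G(Y;F)$.
\item If $X'\to X$ is proper and is an isomorphism over $U$, then
\[
\Hc_A^G(X;F)\simeq\Hc_A^G(X';F)\times_{\Hc_A^G(X'\times_XZ;F)}\Hc_A^G(Z;F).
\]
\item If $X$ and $Z$ are smooth, there are an invertible loop sheaf $\theta$ on $Z$, independent of $F$, and an exact triangle
\[
\Hc_A^G(Z;\theta\otimes F)\to\Hc_A^G(X;F)\to\Hc_A^G(U;F).
\]
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:field}
Let $k$ be a field and $G$ any affine algebraic group. For every $X$ we have:
\begin{enumerate}
\item The object $\Hc_A^G(X)\in\Rot^{G,\per}(A)$ is compact, hence dualizable.
\item For every homomorphism $H\to G$ of affine algebraic groups, the canonical map $\operatorname{res}^G_H\Hc_A^G(X)\to\Hc_A^H(X)$ is invertible.
\item The K\"unneth map $\Hc_A^G(X)\otimes\Hc_A^G(Y)\to\Hc_A^G(X\times Y)$ is invertible for every $Y$. So is $\Hc_A^G(X)\boxtimes\Hc_A^H(Y')\to\Hc_A^{G\times H}(X\times Y')$, for every affine algebraic group $H$ and every $H$-quasi-projective $Y'$.
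\end{enumerate}
If $G$ is reductive, the functor $X\mapsto\Hc_A^G(X)^\vee$ on smooth $X$ extends to a colimit-preserving symmetric monoidal functor $\mathrm{SH}^G(k)\to\Rot^{G,\per}(A)$ on the equivariant stable motivic homotopy category of \cite{Hoyois}.
\end{theorem}

In \cite[Thms.~14.4.1, 15.2.1]{BK}, the formulas (ii) and (iii) require reductivity, smoothness and properness hypotheses. Under those hypotheses they also hold before periodization and over any $\mathbf{Q}$-algebra.

Over a field the conjecture has a second correction, which keeps the value at the point unchanged.

\begin{theorem}\label{thm:gm}
Let $k$ be a field. On $G$-quasi-projective schemes, $\D$ has a topological subweave $\Dgm$ with $\Dgm(*)\simeq\Rot^{G,\per}(A)$, in which $a_*\un\simeq\Hc_A^G(X)$ for every $X$. It contains $\Shv_A^{G,\per}(X)$ for every projective $X$.
\end{theorem}

The two corrections cannot be combined in general; see Proposition~\ref{prop:sharp}.

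\subsection{Related work}

Rotation-equivariant sheaves on free loop spaces were related to $D$-modules by Ben-Zvi--Nadler \cite{BN}, Preygel \cite{Preygel} and Chen \cite{Chen}. The closest results to ours are those of Erlikhman and Schefers on \emph{potent $D$-modules}, the ind-coherent theory proposed by Ben-Zvi and Nadler for $A=\Gm$. Over an algebraically closed field, they prove Kashiwara's lemma \cite{ES1} and construct a six functor formalism from $!$-pullback and proper pushforward \cite{ES2}, for larger classes of stacks than $\cS$. Theorem~\ref{thm:loc} is the counterpart of their Kashiwara lemma for all three groups $A$ and all $k$. Their proof goes through the Jordan decomposition of loops. Ours is independent of it, and we do not compare the two theories.

Homotopy invariance of loop sheaves for vector bundles is \cite[Thm.~15.3.7]{BK}. For periodic cyclic homology, nil-invariance is due to Goodwillie \cite{Goodwillie} and cdh descent to \cite{CHSW}; see \cite{ElSo} for stacks. Our use of an adic filtration is in the spirit of Goodwillie's argument. For torus actions on smooth complex varieties, Sibilla and Tomasini \cite{ST} identify the elliptic theory with Grojnowski's, which gives finiteness on the moduli space of bundles.

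Extension by zero by means of pro-coherent sheaves is an idea of Deligne \cite{Deligne}. Defining such sheaves as finitary functors, in the absence of coherence, follows Brantner--Magidson--Nuiten \cite[App.~A]{BMN}. The use of resolution of singularities in \S\ref{sec:field} is the usual one in the theory of motives \cite{CD}.

\subsection{Contents}

The geometry we need is collected in \S\ref{sec:geom}. In \S\ref{sec:pro} we construct the operations on pro-coherent sheaves, and in \S\ref{sec:per} we show that periodization makes them topological. Theorems~\ref{thm:false} and~\ref{thm:main} and Corollary~\ref{cor:coh} are proven in \S\ref{sec:weave}, and the results over a field in \S\ref{sec:field}.

\subsection{Conventions and notation}

Stacks are derived, categories are $\infty$-categories, and gradings are homological. We write $\QCoh$ and $\Perf$ for the stable categories, $\Hom$ for mapping spectra, and $\mathbf{V}(N)$ for $\Spec\Sym N$. \emph{Truncated} means bounded above. Immersions are quasi-compact, and smooth morphisms in $\cS$ are understood to be quasi-projective.

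\section{Loop spaces of quasi-projective stacks}\label{sec:geom}

\subsection{Quasi-projective stacks}

\subsubsection{}
A morphism is \emph{quasi-projective} if it is schematic, almost of finite presentation, and admits a line bundle that is relatively ample on classical truncations. It is \emph{projective} if it is also proper. The map $B\GL_n\times B\GL_m\to B\GL_{n+m}$ and the diagonals of objects of $\cS$ are affine and almost of finite presentation, so $\cS$ has finite limits. Objects of $\cS$ have finite cohomological dimension, and are perfect by \cite[Thm.~2.4.1]{BK}.

\begin{lemma}\label{lem:qp}
Let $Y\in\cS$.
\begin{enumerate}
\item For $M\in\QCoh(Y)$, the maps from vector bundles to $M$ are jointly surjective on $\pi_0$.
\item Every quasi-projective $X\to Y$ factors through an immersion into a projective bundle over $Y$.
\item Every immersion $X\to Y$ in $\cS$ is an open immersion $X\to Z$ followed by a closed immersion $Z\to Y$ in $\cS$. We can take $Z=\varprojlim Z_n$, where $Z_0=Y$ and $Z_{n+1}\to Z_n$ is a base change of the zero section of $\mathbf{V}(\cV_n[n])$, for a vector bundle $\cV_n$ on $Z_n$. If $X\to Y$ is closed, we can take $X=Z$.
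\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $Y=Y'/\GL_n$, with $\cL$ a linearized ample line bundle on $Y'$. Let $t$ be a section of a power of $\cL$ on $Y'_{\mathrm{cl}}$ with affine nonvanishing locus. The obstruction to lifting sections through the $i$th Postnikov stage is a derivation with values in $\bigoplus_d H^{i+1}(Y'_{\mathrm{cl}},\pi_i\OO\otimes\cL^d)$. This module is $t$-power torsion, and is zero for $i\gg0$. Hence a power of $t$ lifts to $Y'$. It follows that $\pi_0M$ is generated by classes in the groups $\pi_0\Gamma(Y',M\otimes\cL^d)$. By linear reductivity, each class is in the image of an equivariant map from a finite-dimensional representation $W$. The resulting maps $W\otimes\cL^{-d}\to M$ suffice.

(ii) Apply this argument to $X=X'/\GL_n$. Finitely many sections of a power of its ample line bundle define an immersion of $X'$ in a projective space, and they come from a single $W$. We get an immersion $X\to\mathbf{P}(W)/\GL_n$, as in \cite[Lem.~2.3.5]{BK}, and hence an immersion $X\to\mathbf{P}_Y(W)$.

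(iii) Let $X$ be closed in a quasi-compact open $U\subseteq Y$, with $U=Y$ if possible. Suppose given $x:X\to Z_n$ such that $I_n:=\operatorname{fib}(\OO\to x_*\OO)$ is $n$-connective over $U$. It is almost perfect there, so by (i) some map $\cV_n[n]\to I_n$ is surjective on $\pi_n$ over $U$. Let $Z_{n+1}$ be the derived zero locus of $\cV_n[n]\to\OO$. Then $x$ lifts to $Z_{n+1}$. The ideal $J$ of $Z_{n+1}$ is $n$-connective, and $\cV_n[n]\to I_n$ factors through it. Hence $I_{n+1}=I_n/J$ is $(n+1)$-connective over $U$. The limit $Z$ is almost of finite presentation over $Y$, and $Z\times_YU\simeq X$.
\end{proof}

\subsection{Loop spaces}

\subsubsection{}\label{sssec:facts}
We use the following results of \cite{BK}, for stacks in $\cS$.
\begin{enumerate}[label=(\alph*)]
\item A map $\gamma:\check A_T\to X$ lies in $\Lp X$ if and only if $\gamma^*$ takes connective objects into the image of the Fourier--Mukai transform, which is closed under colimits (9.1.2). The stack $\Lp X$ is Artin (Cor.~12.1.2). The functor $\Lp$ preserves finite limits (Thm.~9.6.1).
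\item The functor $\Lp$ preserves open immersions (Lem.~12.4.2). It takes quasi-projective morphisms to separated schematic ones, and projective morphisms to proper ones (Cor.~12.2.9). It takes smooth morphisms to quasi-smooth ones (Thm.~12.3.2, Prop.~12.4.1). If $Z\subseteq X$ is closed with complement $U$, then $\Lp Z$ and $\Lp U$ are complementary (proof of Prop.~12.4.4).
\item Let $\se:\Lp X\to\Lb X$ be the quotient map. Then $\se^*$ has a left adjoint $\se_\sharp$, which satisfies base change and the projection formula and preserves perfect complexes (Lem.~6.5.12 and its proof). There is an exact triangle
\begin{equation}\label{eq:euler}
\se_\sharp\se^*M\to M\xrightarrow{\alpha}M\tw1,
\end{equation}
where $\tw1$ is the shift $[2]$ twisted by a line bundle on $\Spec k$, and $\se^*\alpha$ is null (\S7.1).
\end{enumerate}

\subsubsection{}
Put $\Q(X):=\QCoh(\Lb X)=\operatorname{Tot}\QCoh(\check A^\bullet\times\Lp X)$. The coface functors are t-exact. For $A=E$ this holds because the face maps are smooth. In the other two cases, pullback along $\Lp X\to\check A^n\times\Lp X$ is t-exact and conservative, and commutes with the cofaces. Thus $\Q(X)$ has a t-structure for which $\se^*$ is t-exact. Since $\se^*$ is conservative and preserves limits and colimits, this t-structure is left and right complete and compatible with filtered colimits.

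\subsubsection{}
Let $\mathrm{ev}:\Lp X\to X$ be evaluation at the origin, and put
\[
\Lambda:=\se_\sharp\mathrm{ev}^*:\QCoh(X)\to\Q(X).
\]
This functor is right t-exact. It takes vector bundles to perfect complexes of Tor-amplitude $[0,1]$, as $\check A$ has cohomological dimension one. On commutative algebras, let $\mathrm N$ be the composite of $\mathrm{ev}^*$ with the left adjoint of $\se^*$. It preserves colimits, and $\mathrm N\circ\Sym\simeq\Sym\circ\Lambda$.

\begin{proposition}\label{prop:weil}
If $Y=\Spec_X(R)\to X$ is an affine morphism in $\cS$, then $\Lb Y\simeq\Spec_{\Lb X}(\mathrm NR)$.
\end{proposition}

\begin{proof}
Pullbacks from $X$ generate $\QCoh(Y)_{\geq0}$ under colimits. By (a), a map $\check A_T\to Y$ is therefore a loop as soon as its image in $X$ is one. A $T$-point of $\Lb X$ is an $\check A$-torsor $P\to T$ with a map $P\to X$ which is locally a loop, and the universal such datum is $(\se,\mathrm{ev})$. Its lifts to $\Lb Y$ are thus the algebra maps $R|_P\to\OO_P$. These correspond to algebra maps $(\mathrm NR)|_T\to\OO_T$. For free $R$ this is base change for $\se_\sharp$, and the general case follows by taking colimits.
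\end{proof}

\begin{corollary}\label{cor:LS}
The functor $\Lp$ takes $\cS$ to $\cS$ and preserves closed immersions.
\end{corollary}

\begin{proof}
Write a closed immersion $Z\to Y$ as in Lemma~\ref{lem:qp}(iii). By Proposition~\ref{prop:weil}, $\Lp Z=\varprojlim\Lp Z_n$, and $\Lp Z_{n+1}\to\Lp Z_n$ is a base change of the zero section of $\mathbf{V}(\se^*\Lambda\cV_n[n])$. So $\Lp Z\to\Lp Y$ is a closed immersion almost of finite presentation.

Every $X\in\cS$ is immersed in some $\mathbf{P}(W)/\GL_n$, which is open in a vector bundle over $B\GL_n\times B\Gm$. Hence $\Lp X$ is quasi-projective over $\Lp B\GL_n\times\Lp B\Gm$. It remains to see that $\Lp B\GL_n\in\cS$. This stack is $\mathfrak{gl}_n/\GL_n$, or $\GL_n/\GL_n$, or the stack of semistable bundles of rank $n$ and degree zero on $\check E$ \cite[Ex.~10.1.3, Thm.~11.3.5]{BK}. In the last case, the sections of the twist by $\OO(2e)$, with $e$ the origin, define a map to $B\GL_{2n}$. On truncations its fibre is a quasi-compact open in a Quot scheme. The determinant of the sections of a high twist is relatively ample.
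\end{proof}

\subsection{Rotation-equivariant sheaves}

\subsubsection{}\label{sssec:push}
For a morphism $f$ in $\cS$, we write $f^*\dashv f_*\dashv f^\times$ for the functors on $\Q(-)$ induced by $\Lb f$. By Corollary~\ref{cor:LS}, \cite[Prop.~3.10]{BFN} and descent, $f_*$ preserves colimits, has finite cohomological dimension, and satisfies base change and the projection formula.

\begin{lemma}\label{lem:approx}
Every $c$-connective object of $\Q(X)$ is a filtered colimit of $c$-connective compact perfect complexes. Every almost perfect object admits, for each $n$, a map from a compact perfect complex with $n$-connective cofibre.
\end{lemma}

\begin{proof}
For $\cV$ a vector bundle on $\Lp X$, the object $\se_\sharp\cV$ is connective, perfect and compact. By Lemma~\ref{lem:qp}(i) applied to $\Lp X$, these objects generate $\Q(X)_{\geq0}$ under colimits. This gives the first claim. If $K$ is almost perfect and $c$-connective, then $\pi_cK$ is of finite type, so some map $\se_\sharp\cV[c]\to K$ has $(c+1)$-connective cofibre. Iterating gives the second claim.
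\end{proof}

\section{Pro-coherent sheaves}\label{sec:pro}

In this section we enlarge $\Perf(\Lb X)$ so that smooth pullback acquires a left adjoint. The Euler map is not yet inverted.

\subsection{The definition}

\subsubsection{}
Let $\Q^b(X)\subseteq\Q^-(X)\subseteq\Q(X)$ be the subcategories of bounded and bounded below objects. We form pro-objects in a universe in which these categories are small. For $F=\{F_a\}\in\Pro\Q^-(X)$ and $M\in\Q(X)$, put
\[
h_F(M):=\varinjlim_a\Hom(F_a,M).
\]
Then $F\mapsto h_F$ is an anti-equivalence onto the exact functors from $\Q^-(X)$ to spectra, and likewise for $\Q^b(X)$. Restriction of functors corresponds to the localization
\[
\tau:\Pro\Q^-(X)\to\Pro\Q^b(X),\qquad\{F_a\}_a\mapsto\{\tau_{\leq n}F_a\}_{a,n}.
\]
The functors $h_F$ and $h_{\tau F}$ agree on all truncated objects. We have
\begin{equation}\label{eq:h}
h_{f^*F}(M)=h_F(f_*M),\qquad h_{F\otimes F'}(M)=\varinjlim_b h_F(\uHom(F'_b,M)).
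\end{equation}
As $f_*$ and $\uHom(F'_b,-)$ preserve truncated objects, $\ker\tau$ is a tensor ideal stable under pullback. Hence $\Pro\Q^b(-)$ is a presheaf of symmetric monoidal categories, and $\tau$ is a morphism of such. Limits of pro-objects are pointwise colimits of the functors $h_F$. So $f^*$ preserves limits, and $\otimes$ preserves them in each variable.

\begin{definition}
An object $F\in\Pro\Q^b(X)$ is \emph{pro-coherent} if $h_F$ preserves small filtered colimits of uniformly bounded objects. We denote the full subcategory of these by $\cP(X)$.
\end{definition}

\begin{proposition}\label{prop:gen}
The category $\cP(X)$ is generated under limits by the objects $\tau K$, for $K\in\Q(X)$ almost perfect. In particular, $\cP(-)$ is stable under $f^*$ and $\otimes$.
\end{proposition}

\begin{proof}
The category $\cP(X)$ is closed under limits, and contains each $\tau K$ by Lemma~\ref{lem:approx}. The subcategory generated by the $\tau K$ is reflective in $\Pro\Q^b(X)$, since the opposite of the latter is presentable. By taking the fibre of the reflection, it suffices to show that $F\in\cP(X)$ is zero if
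\[
\Hom(F,\tau K)=\varprojlim_m h_F(\tau_{\leq m}K)
\]
is zero for all almost perfect $K$.

Let $\xi\in\pi_0h_F(M)$, with $M$ concentrated in degrees $[c,n]$. By Lemma~\ref{lem:approx} and pro-coherence, $\xi$ comes from a class $\xi_n\in\pi_0h_F(\tau_{\leq n}P_n)$ with $P_n$ perfect and $c$-connective. Given $(P_m,\xi_m)$, write $\tau_{>m}P_m$ as a filtered colimit of $(m+1)$-connective perfect complexes $R_b$. Then
\[
\tau_{\leq m}P_m\simeq\varinjlim_b\tau_{\leq m+1}(P_m/R_b).
\]
So $\xi_m$ lifts to $\xi_{m+1}\in\pi_0h_F(\tau_{\leq m+1}P_{m+1})$, where $P_{m+1}:=P_m/R_b$ for some $b$. The object $K:=\varinjlim P_m$ is almost perfect, and $\tau_{\leq m}K\simeq\tau_{\leq m}P_m$. By the Milnor sequence, the family $(\xi_m)$ lifts to $\pi_0\Hom(F,\tau K)=0$. Thus $\xi=0$.
\end{proof}

\subsection{Smooth and proper morphisms}

\begin{theorem}\label{thm:ops}
The presheaf $\cP(-)$ has the following properties.
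\begin{enumerate}
\item For $f$ smooth, $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula.
\item For $q$ projective, $q^*$ has a right adjoint $q_*$ satisfying base change and the projection formula. It sends $\tau K$ to $\tau q_*K$.
\item Let $f'$ and $q'$ be the base changes of such $f$ and $q$ along each other. If $q$ is smooth, the exchange transformation $f_\sharp q'_*\to q_*f'_\sharp$ is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
On $\Pro\Q^-(-)$, every pullback $f^*$ has a left adjoint given by $h_{f_\sharp F}=h_F\circ f^*$, and a right adjoint given by applying $f_*$ termwise. Both satisfy base change, by (\ref{sssec:push}) and \eqref{eq:h}. The second also satisfies the projection formula. These adjoints descend to $\Pro\Q^b(-)$ whenever they preserve $\ker\tau$.

(i) As $\Lp f$ is quasi-smooth, it has finite Tor-amplitude. So $f^*$ preserves uniformly bounded families, and $f_\sharp$ preserves $\ker\tau$ and pro-coherence. The formula $h_{f_\sharp F}(M)=h_F(f^*M)$ extends to truncated $M$, by taking the colimit over the objects $\tau_{\geq-n}M$.

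Both sides of the map $f_\sharp(F\otimes f^*F')\to f_\sharp F\otimes F'$ preserve limits in $F'$. By Proposition~\ref{prop:gen}, we may take $F'=\tau K$ with $K$ almost perfect. By \eqref{eq:h}, it then suffices that
\[
f^*\uHom(K,M)\to\uHom(f^*K,f^*M)
\]
be invertible for bounded $M$. This is clear for perfect $K$. For $n$-connective $K$, both sides are $(d-n)$-truncated, with $d$ depending only on $M$ and $f$. Lemma~\ref{lem:approx} concludes the argument.

(ii) Since $q_*$ has finite cohomological dimension, $q^\times$ preserves truncated objects. As $h_{q_*F}=h_F\circ q^\times$, the functor $q_*$ preserves $\ker\tau$. It preserves limits, and it preserves almost perfect complexes because $\Lp q$ is proper and almost of finite presentation \cite[Thm.~5.6.0.2]{SAG}. Hence it preserves pro-coherence.

(iii) Now $\Lp q$ is proper and quasi-smooth. So $q^\times\simeq\omega_q\otimes q^*(-)$ with $\omega_q$ invertible, and $q^\times$ commutes with all base change \cite[Prop.~6.4.2.1, Cor.~6.4.2.7]{SAG}. The adjunction $q_*\dashv q^\times$ therefore passes to $\cP(-)$. The transformation in question is obtained from the isomorphism $f'^*q^\times\to q'^\times f^*$ by passing to left adjoints.
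\end{proof}

\subsection{Thom twists}

\begin{proposition}\label{prop:thom}
Let $f:X\to Y$ be smooth, with a section $s$. Then $\omega_s:=s^\times\OO$ is invertible in $\Q(Y)$, and $f_\sharp s_*\tau\OO\simeq\tau(\omega_s^{-1})$ in $\cP(Y)$.
\end{proposition}

\begin{proof}
We have $h_{f_\sharp s_*\tau\OO}(M)=\Hom(\OO,s^\times f^*M)$. It thus suffices to show that $s^\times f^*$ is tensoring with an invertible object.

Consider an affine $T\to\Lb Y$ which lifts to $\Lp Y$. Over $T$, the map $\Lb f$ becomes a separated quasi-smooth morphism of schemes $g:W\to T$, with a section $\sigma$. Call $T$ \emph{good} if $\Phi_T:=\sigma^\times g^*$ is an equivalence.

We claim that $T$ is Zariski-locally good. The functor $\Phi_T$ depends only on a quasi-compact open neighbourhood of the section. After shrinking $T$, such a neighbourhood is open in the derived zero locus of finitely many polynomials on $\mathbf{A}^N_T$. By homogenizing them, we may assume that $g$ is proper. Then $g^\times\simeq\omega_g\otimes g^*$ and $\sigma^\times g^\times\simeq\mathrm{id}$. So $\Phi_T\simeq\sigma^*\omega_g^{-1}\otimes(-)$, which proves the claim.

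If $T$ is good, the canonical map $\Phi_T(\OO)\otimes M\to\Phi_T(M)$ is invertible, since both sides preserve colimits. For an affine $b:T'\to T$, base change gives $b_*\Phi_{T'}\simeq\Phi_Tb_*$. Hence $T'$ is good, and $b^*\Phi_T\to\Phi_{T'}b^*$ is invertible. The good $T$ thus form a covering sieve, and the objects $\Phi_T(\OO)$ glue to an invertible $\omega\in\Q(Y)$. Taking the limit over this sieve gives $\Hom(s_*N,f^*M)\simeq\Hom(N,\omega\otimes M)$, naturally in $N$ and $M$.
\end{proof}

\section{Euler periodization}\label{sec:per}

We now invert $\alpha$, and prove homotopy invariance and localization. Both rest on Lemma~\ref{lem:sym}.

\subsection{Periodic pro-coherent sheaves}

\subsubsection{}\label{sssec:per}
Let $\cP^{\per}(X)\subseteq\cP(X)$ be the full subcategory on which $\alpha$ is invertible. The symmetry of $\OO\tw1\otimes\OO\tw1$ is homotopic to the identity. So the telescope construction of \cite[\S7.1]{BK}, applied in the opposite category, gives a right adjoint to the inclusion:
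\[
F\mapsto F^{\per}:=\varprojlim\bigl(\cdots\xrightarrow{\alpha}F\tw{-1}\xrightarrow{\alpha}F\bigr)\simeq F\otimes(\tau\OO)^{\per}.
\]
It is a symmetric monoidal functor onto $\cP^{\per}(X)$, whose unit is $\un:=(\tau\OO)^{\per}$, and it commutes with pullbacks. By the projection formulas, it commutes with $f_\sharp$ and $q_*$. Hence Theorem~\ref{thm:ops} and Proposition~\ref{prop:thom} carry over to $\cP^{\per}(-)$.

For $K$ almost perfect we write $[K]:=(\tau K)^{\per}$, so that
\begin{equation}\label{eq:hper}
h_{[K]}(M)=\varinjlim_m\Hom(K,M\tw m),\qquad M\in\Q^b(X).
\end{equation}
This vanishes if $\alpha$ is null on $K$ or on $M$.

\begin{lemma}\label{lem:sym}
For $N\in\QCoh(X)$ and $w\geq1$, the Euler map is null on $\Sym^w(\Lambda N)$.
\end{lemma}

\begin{proof}
Since $k$ is a $\mathbf{Q}$-algebra, this object is a retract of $(\Lambda N)^{\otimes w}$. By the projection formula the latter has the form $\se_\sharp N'$, and its Euler map is $\se_\sharp(N'\otimes\se^*\alpha)\simeq0$.
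\end{proof}

\begin{proposition}\label{prop:ff}
For $P,P'\in\Perf(\Lb X)$, the canonical map
\[
\varinjlim_m\Hom(P,P'\tw m)\to\Hom([P],[P'])
\]
is invertible.
\end{proposition}

\begin{proof}
Put $T_{m,n}:=\Hom(P,(\tau_{\leq n}P')\tw m)$. By left completeness, the source is $\varinjlim_m\varprojlim_nT_{m,n}$. The target is $\Hom([P],\tau P')=\varprojlim_n\varinjlim_mT_{m,n}$. By \eqref{eq:euler}, the cofibre of $T_{m,n}\to T_{m+1,n}$ is
\[
\Gamma\bigl(\Lp X,\se^*(P^\vee\otimes(\tau_{\leq n}P')\tw{m+1})\bigr).
\]
As $\Lp X$ has finite cohomological dimension, this is $(2m-c)$-connective for some $c$ independent of $m$ and $n$. So the map from $\varprojlim_nT_{m,n}$ to the target has $(2m-c-1)$-connective cofibre. Now let $m\to\infty$.
\end{proof}

\subsection{Homotopy invariance}

\begin{theorem}\label{thm:htp}
Let $p:Y\to X$ be a torsor under a vector bundle $\mathbf{V}(\cV)$. Then $p^*$ is fully faithful on $\cP^{\per}(X)$.
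\end{theorem}

\begin{proof}
By the projection formula, it suffices that $p_\sharp\un\to\un$ be invertible. Let $R\in\Q(X)$ be the algebra $p_*\OO$. We must show that $h_\un(M)\to h_\un(R\otimes M)$ is invertible for bounded $M$.

The algebra of functions on $Y$ is free on a pointed object $\OO\to\mathcal W$ with cofibre $\cV$. By Proposition~\ref{prop:weil}, $R$ is free on a pointed object $t:\OO\to W$ with cofibre $\Lambda\cV$. That is, $R=\Sym(W)/(t-1)$. Thus $R$ is the colimit along $t$ of the objects $R_w:=\Sym^wW$, where $R_0=\OO$ and $R_w/R_{w-1}\simeq\Sym^w(\Lambda\cV)$.

Locally, $\Lambda\cV$ is a two-term complex of vector bundles $\cV_1\to\cV_0$. So all the $R_w$ have Tor-amplitude in $[0,r]$, for $r$ a bound on the rank of $\cV_1$. By pro-coherence, $h_\un(R\otimes M)=\varinjlim_wh_\un(R_w\otimes M)$. The transition maps are invertible by Lemma~\ref{lem:sym}.
\end{proof}

\subsection{Localization}

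\begin{theorem}\label{thm:loc}
Let $i:Z\to X$ be a closed immersion in $\cS$, with open complement $j$. On $\cP^{\per}(-)$, the functor $i_*$ is fully faithful, and the triangle $j_\sharp j^*\to\mathrm{id}\to i_*i^*$ is exact.
\end{theorem}

\begin{lemma}\label{lem:cons}
The functors $i^*$ and $j^*$ are jointly conservative on $\cP(X)$.
\end{lemma}

\begin{proof}
Suppose that $h_F$ kills $i_*N$ and $j_*N'$ for all bounded $N$ and $N'$. We show that it kills every bounded $M$. The fibre of $M\to j_*j^*M$ is bounded. By passing to its homotopy objects, we may assume that $M$ lies in the heart and $j^*M=0$.

Let $J$ be the kernel of $\pi_0\OO\to\pi_0i_*\OO$ in the heart of $\Q(X)$. The ideal $\se^*J$ is of finite type by Corollary~\ref{cor:LS}, and $\se^*M$ is supported on its zero locus by (\ref{sssec:facts})(b). So $M$ is the union of the subobjects $M_n$ annihilated by $J^n$. Each $M_n/M_{n-1}$ is an $i_*\OO$-module, hence of the form $i_*N$ with $N$ in the heart. Therefore $h_F(M)=\varinjlim h_F(M_n)=0$.
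\end{proof}

\begin{lemma}\label{lem:nil}
Let $Y\to X$ be an affine morphism in $\cS$, with a section $s$ whose ideal is $1$-connective. Then $\mathrm{id}\to s_*s^*$ is invertible on $\cP^{\per}(Y)$.
\end{lemma}

\begin{proof}
We recall the adic filtration, cf.\ \cite{BM}. Consider nonunital commutative algebras in towers $\cdots\to F^2\to F^1$, with the Day convolution product. The functor $F^1$ to nonunital commutative algebras has a left adjoint $I\mapsto F^\bullet I$. It preserves geometric realizations, and sends the free algebra $\Sym^{\geq1}N$ to the tower $\Sym^{\geq\bullet}N$. Resolving $I$ by free algebras via the bar construction, we find:
\begin{itemize}
\item $F^1I\simeq I$ and $\gr^wI\simeq\Sym^w(\gr^1I)$, where $\gr^1$ is left adjoint to the functor that equips an object with the zero multiplication;
\item if $I$ is $1$-connective, then $F^wI$ is $w$-connective.
\end{itemize}
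The tower consists of modules over $\OO\oplus I$, which acts on each $\gr^wI$ through the augmentation.

Write $Y=\Spec_X(\OO\oplus I')$. By Proposition~\ref{prop:weil}, $\Q(Y)$ is the category of modules in $\Q(X)$ over $\mathrm N(\OO\oplus I')=:\OO\oplus I$. Applying $\mathrm N$ to the bar resolution shows that $I$ is $1$-connective. Moreover $\gr^1I\simeq\Lambda(\gr^1I')$, because $\mathrm{ev}^*$ commutes with $\gr^1$ and $\se^*$ preserves zero multiplications.

We now view the tower in $\Q(Y)$, where $I$ is the fibre of $\OO\to s_*\OO$. The quotient $I/F^wI$ is a finite extension of the objects $s_*\Sym^v(\Lambda\gr^1I')$, for $1\leq v<w$. By Lemma~\ref{lem:sym}, a power of $\alpha$ is null on it. Every map from $I$ to a bounded object factors through some $I/F^wI$, since $F^wI$ is $w$-connective. So $[I]=0$ by \eqref{eq:hper}. Thus $\un\simeq s_*\un$, and the lemma follows from the projection formula.
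\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $p_1,p_2:Z\times_XZ\to Z$ be the projections. They are affine, and are isomorphisms on classical truncations. So their section $\Delta$ has $1$-connective ideal. By base change, the counit $i^*i_*\to\mathrm{id}$ is the map
\[
p_{1*}p_2^*\to p_{1*}\Delta_*\Delta^*p_2^*\simeq\mathrm{id},
\]
which is invertible by Lemma~\ref{lem:nil}. Base change also gives $j^*j_\sharp\simeq\mathrm{id}$, $i^*j_\sharp\simeq0$ and $j^*i_*\simeq0$. The triangle is therefore exact after applying $i^*$ or $j^*$, and Lemma~\ref{lem:cons} concludes the proof.
\end{proof}

\section{The weave}\label{sec:weave}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Smooth-proper base change}\label{sssec:smpr}
In $\cP^{\per}(-)$, the transformation $f_\sharp q'_*\to q_*f'_\sharp$ is invertible for all smooth $f$ and projective $q$. By Lemma~\ref{lem:qp}(ii) and Theorem~\ref{thm:ops}(iii), we need only treat a closed immersion $q$. In that case both sides vanish on the complement of $q$. After applying $q^*$, the transformation becomes the base change isomorphism for $f_\sharp$, since $q_*$ and $q'_*$ are fully faithful. Lemma~\ref{lem:cons} gives the claim.

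\subsubsection{Correspondences}\label{sssec:corr}
Open immersions and projective morphisms are stable under composition, base change and diagonals, and open immersions are monomorphisms. By Lemma~\ref{lem:qp}, every quasi-projective morphism in $\cS$ is an open immersion followed by a projective morphism.

In this situation we have the following theorem of Liu and Zheng \cite{LZ}, \cite[Prop.~A.5.10]{Mann}. Let a presheaf of symmetric monoidal categories have left adjoints $j_\sharp$ for open immersions and right adjoints $q_*$ for projective morphisms. Suppose that these satisfy base change and the projection formula, and commute with each other in cartesian squares. Then the presheaf extends to a lax symmetric monoidal functor on correspondences, with $j_!=j_\sharp$ and $q_!=q_*$.

This applies to $\cP^{\per}(-)$. By (\ref{sssec:smpr}), both $f_\sharp$ and $q_*$ commute with $!$-pushforward along open immersions and projective morphisms, hence along all quasi-projective morphisms. For a section $s$ of $q$, we have $q_*s_!\simeq\mathrm{id}$. For a section $s$ of $f$, the functor $f_\sharp s_!$ is tensoring with $[\omega_s^{-1}]$, by Proposition~\ref{prop:thom}. As in \cite[Prop.~2.1.2]{Lisse}, it follows that
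\begin{equation}\label{eq:poinc}
f_\sharp\simeq f_!(\Sigma_f\otimes-),\qquad\Sigma_f:=\mathrm{pr}_{2\sharp}\Delta_*\un\simeq[\omega_\Delta^{-1}],
\end{equation}
where $\Delta$ is the diagonal of the smooth morphism $f$.

\subsubsection{The definition}
Let $\cC(X)\subseteq\cP^{\per}(X)$ be the thick subcategory generated by the objects $f_![P]$, for $f:Y\to X$ quasi-projective and $P\in\Perf(\Lb Y)$.\footnote{This category is essentially small in the original universe. The functors $h_F$ of the generators take small values, and by Lemma~\ref{lem:approx} they are determined by their restrictions to truncations of perfect complexes.} We set
\[
\D(X):=\Ind\cC(X).
\]
By base change and the projection formula, $\cC(-)$ is stable under $f^*$, $f_!$ and $\otimes$. It is stable under $q_*=q_!$, and under $f_\sharp$ by \eqref{eq:poinc}. All the adjunctions and isomorphisms above therefore restrict to $\cC(-)$ and extend by colimits to $\D(-)$. So do Theorems~\ref{thm:htp} and~\ref{thm:loc}. The functors $f^*$, $f_!$ and $\otimes$ now have right adjoints, by the adjoint functor theorem. Repeating (\ref{sssec:corr}) for $\D$, we find that it is a topological weave.

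\subsubsection{The embedding}
The functor $P\mapsto[P]$ is symmetric monoidal, commutes with pullbacks, and inverts $\alpha$. Its ind-extension thus factors through a functor $\Psi$ on $\Shv_A^{\per}(X)$. This functor preserves compact objects, and is fully faithful on compact generators by Proposition~\ref{prop:ff}. Hence it is fully faithful. Properties (i), (iii) and (iv) have been established above. For (ii), pass to right adjoints in $f^*\Psi\simeq\Psi f^*$ and use $\Psi^R\Psi\simeq\mathrm{id}$.\qed

\subsection{Proof of Corollary~\ref{cor:coh}}

By Theorem~\ref{thm:main}(ii), it suffices to produce the isomorphisms and the triangle in $\D(X/G)$, for $K:=\Psi F$, and then apply $\Psi^Ra_*$. Claim (i) is localization with empty complement, respectively Theorem~\ref{thm:main}(iii). In (ii), proper base change shows that the square of direct images of $K$ is cartesian after restriction to $Z$ and to $U$. It is then cartesian by localization.

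For (iii), let $i$ and $j$ be the inclusions of $Z$ and $U$. The canonical map
\begin{equation}\label{eq:pur}
i^!\un\otimes i^*K\to i^!K
\end{equation}
is invertible for dualizable $K$. Since $i_*$ preserves compact objects, $i^!$ preserves colimits. So \eqref{eq:pur} is invertible for all $K$ in the image of $\Psi$. Write $\Sigma_X$ and $\Sigma_Z$ for the twists of the structure morphisms. By \eqref{eq:poinc}, we have $f^!\simeq\Sigma_f\otimes f^*$ for smooth $f$. Hence $i^!\un\simeq\Sigma_Z\otimes i^*\Sigma_X^{-1}$, which has the form $\Psi\theta$ with $\theta$ invertible. Now use the triangle $i_*i^!K\to K\to j_*j^*K$.\qed

\subsection{Proof of Theorem~\ref{thm:false}}

First, $\Rot^{G,\per}(A)\neq0$. Otherwise a power of $\alpha$ would be null on $\Lb BG$, and hence on $B\check A_\kappa$ for a residue field $\kappa$ of $k$. But there $\alpha$ is the generator of $\End(\OO)\simeq\kappa[u]$ \cite[(5.4.1), \S7.2]{BK}. Let $p:\aff\to*$ be the projection, and let $i_0$ and $i_1$ be the points $0$ and $1$. By homotopy invariance \cite[Prop.~15.3.6]{BK}, $i_0^*$ and $i_1^*$ agree on $\pi_0\End(\un_{\aff})$, as both are inverse to $p^*$.

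(i) Suppose that $j_\sharp$ exists on loop sheaves and satisfies base change. The object $j_\sharp\un$ is compact, since $j^*$ preserves colimits, and is therefore dualizable. Base change gives $i_0^*j_\sharp\un\simeq0$ and $i_1^*j_\sharp\un\simeq\un$. The trace of the identity of $j_\sharp\un$ thus restricts to $0$ along $i_0$ and to $1$ along $i_1$. This is a contradiction.

(ii) We work in $\D$. The canonical map $\epsilon:i_0^!\un\to i_0^*\un$ is the composite
\[
p_*i_{0*}i_0^!\un\to p_*\un\to p_*i_{0*}\un.
\]
By homotopy invariance, the second arrow agrees with restriction along $i_1$, which factors through $p_*j_*\un$. Hence $\epsilon=0$. Now suppose $j^*F=0$, and put $K:=\Psi F$. By localization $K\simeq i_{0*}i_0^*K$, so the map $i_0^!K\to i_0^*K$ is invertible. By \eqref{eq:pur}, this map is $\epsilon\otimes i_0^*K=0$. So $K=0$, and therefore $F=0$.\qed

\section{Finiteness over a field}\label{sec:field}

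In this section $k$ is a field, schemes are $G$-quasi-projective, and we write $\D(X)$ for $\D(X/G)$. Call an object \emph{perfect} if it is the image under $\Psi$ of a compact object. Perfect objects are dualizable, and form a thick subcategory stable under duals and pullbacks.

\subsection{K\"unneth formulas and change of groups}

\subsubsection{}\label{sssec:res}
We use functorial resolution of singularities \cite[Thm.~3.36, Prop.~3.9.1]{Kollar}. For reduced $X$, it gives an equivariant projective birational map $X'\to X$ with $X'$ smooth, which is an isomorphism over the smooth locus. In particular, every smooth $X$ is open in a smooth $G$-projective scheme.

Let $Z\subseteq X$ be the singular locus, and put $Z':=X'\times_XZ$. Both have smaller dimension than $X$. As in the proof of Corollary~\ref{cor:coh}, the direct image of any $K\in\D(X)$ on $BG$ is the fibre product of the direct images from $X'$ and $Z$ over that from $Z'$. It is also unchanged on passing from a scheme to its reduction. Both facts remain true after any base change $B\to BG$ in $\cS$.

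\begin{lemma}\label{lem:proj}
If $X$ is projective and $K\in\D(X)$ is perfect, then $a_*K$ is perfect.
\end{lemma}

\begin{proof}
By (\ref{sssec:res}) and induction on the dimension, we may assume that $X$ is smooth. We may also assume $K=[P]$. Then $\Lp a$ is proper and quasi-smooth, so $a_*P$ is a perfect complex, and $a_*[P]\simeq[a_*P]$.
\end{proof}

\begin{proposition}\label{prop:bc}
For every $X$, the object $a_*\un\in\D(*)$ is perfect. For every $b:B\to BG$ in $\cS$, with $a'$ the base change of $a$, the map $b^*a_*\un\to a'_*\un$ is invertible.
\end{proposition}

\begin{proof}
Again we may assume that $X$ is smooth. Let $\bar X$ be a smooth projective compactification, with structure morphism $\bar a$ and boundary $i:Z\to\bar X$. By \eqref{eq:poinc} and localization,
\[
a_\sharp\un\simeq\operatorname{fib}\bigl(\bar a_*\Sigma_{\bar X}\to\bar a_*i_*i^*\Sigma_{\bar X}\bigr).
\]
This is perfect by Lemma~\ref{lem:proj}. Hence so is its dual $a_*\un\simeq\uHom(a_\sharp\un,\un)$. Since $b^*a_\sharp\un\simeq a'_\sharp\un$, the base change map is $b^*\uHom(a_\sharp\un,\un)\to\uHom(b^*a_\sharp\un,\un)$. It is invertible because $a_\sharp\un$ is dualizable.
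\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
By Proposition~\ref{prop:bc}, both $a_*\un$ and $a'_*\un$ lie in the image of $\Psi$. By Theorem~\ref{thm:main}(ii), they therefore agree with the direct images formed in $\Shv_A^{\per}(-)$. This gives (i), and shows that $b^*a_*\un\to a'_*\un$ is invertible in $\Shv_A^{\per}(B)$.

Taking $B=BH$ gives (ii). Taking $B=Y/G$, and using the projection formula for loop sheaves \cite[Lem.~6.1.1]{BK}, gives
\[
a_*\un\otimes b_*\un\simeq b_*b^*a_*\un\simeq b_*a'_*\un.
\]
This is the first formula in (iii). The second is the first for the group $G\times H$, combined with (ii) for the two projections.

By (i) and (iii), the functor $X\mapsto\Hc_A^G(X)^\vee$ on smooth schemes is symmetric monoidal. Under $\Psi$ it becomes $X\mapsto a_\sharp\un$. By localization, it kills the empty scheme and sends Nisnevich squares to cocartesian squares. By Theorem~\ref{thm:main}(iii) and (iv), it inverts affine bundles and sends representation spheres to invertible objects. The extension to $\mathrm{SH}^G(k)$ now exists by the construction of that category \cite[\S\S3, 6.1]{Hoyois}.
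\end{proof}

\subsection{Proof of Theorem~\ref{thm:gm}}

Let $\Dgm(X)\subseteq\D(X)$ be the localizing subcategory generated by the objects $f_!g^*K$. Here $X\xleftarrow{f}Y\xrightarrow{g}W$ is any diagram with $W$ projective, and $K\in\D(W)$ is perfect. These subcategories are stable under $f^*$, $f_!$ and $\otimes$. They contain the unit, and contain the image of $\Psi$ when $X$ is projective.

For $X=*$, factor $g$ as an open immersion followed by a projective morphism. Localization and Lemma~\ref{lem:proj} show that $f_!g^*K$ is perfect. Hence $\Dgm(*)\simeq\Rot^{G,\per}(A)$.

To see that $\Dgm$ is a weave, it suffices by \eqref{eq:poinc} to show that $\Sigma_f^{\pm1}\in\Dgm(Y)$ for smooth $f:Y\to X$. By localization, this can be checked over the strata of a finite $G$-stable stratification of $X$ by smooth schemes. Since $\Sigma_f$ commutes with base change, we may assume that $X$ is smooth. Then $\Sigma_f\simeq\Sigma_Y\otimes f^*\Sigma_X^{-1}$, and $\Sigma_X^{\pm1}$ and $\Sigma_Y^{\pm1}$ extend to perfect objects on smooth compactifications.

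Localization and homotopy invariance are inherited from $\D$. Finally, the object $a_*\un$ formed in $\D$ is $\Psi\Hc_A^G(X)$, by Proposition~\ref{prop:bc}. It lies in $\Dgm(*)$, so it is also the direct image formed in $\Dgm$.\qed

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $A$ be $\Ga$ or $\Gm$, and let $G=\Gm$. No weave contains $\Shv_A^{G,\per}(-)$ fully faithfully, compatibly with pullbacks, and agrees with it at the point.
\end{proposition}

\begin{proof}
Let $p:\aff\to*$, with trivial action. Given such a weave, $p^*$ would have a left adjoint $p_\sharp$ on loop sheaves. For compact $F$, the object $p_\sharp F^\vee$ would be compact, and so would its dual $p_*F$. We exhibit an $F$ for which this fails.

We have $\Lp BG\simeq A\times BG$, and the projection induces $q:\Lb BG\to A\times B\check A$. The functor $q_*$ extracts the part of weight zero \cite[\S10.3]{BK}. Quasi-coherent sheaves on $A\times B\check A$ are mixed complexes over $\OO(A)$ \cite[(5.4.1), Thm.~6.4.2]{BK}. For a perfect complex $P$ on $\Lb BG$, the total homology of $q_*P$ is finitely generated over $\OO(A)$. Hence each $\pi_i\Hom(\un,N)$ is a finitely generated $\OO(A)$-module, for every compact $N\in\Rot^{G,\per}(A)$.

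By Proposition~\ref{prop:weil}, $\Q(\aff\times BG)$ is the category of modules over the pullback along $q$ of the de Rham algebra $\OO(A)[x]\oplus\OO(A)[x]\,dx$. Let $s\in\OO(A)$ generate the ideal of the identity. Let $F$ be the pullback of the free module of rank one with mixed differential $d+s\,dx$. Its underlying sheaf is $\OO$, so $F$ is compact. But $\Hom(\un,p_*F)$ is the $2$-periodization of the complex
\[
\partial_x+s:\OO(A)[x]\to\OO(A)[x].
\]
The cokernel is $\OO(A)[s^{-1}]/\OO(A)$, which is not finitely generated.
\end{proof}

\end{document}
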